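\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\pa}{\mathrm p}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
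\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of the supercategorification theorem]
{A short proof of the supercategorification theorem for quantum Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kang, Kashiwara and Oh that cyclotomic quiver Hecke superalgebras supercategorify integrable highest weight modules. It rests on the observation that the cyclotomic induction of a simple module is presented by a square matrix over a polynomial ring in one variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ariki's theorem \cite{Ar} realizes the integrable highest weight modules of affine type $A$ on Grothendieck groups of cyclotomic Hecke algebras. The quiver Hecke algebras of Khovanov-Lauda \cite{KL1,KL2} and Rouquier \cite{Rou} carry this picture to all symmetrizable types and to generic $q$. They categorify the negative half of the quantum group, and Khovanov and Lauda predicted that their cyclotomic quotients categorify the modules $V(\La)$. Kang-Kashiwara \cite{KK} and Webster \cite{Web} proved this by different methods. Naisse and Vaz \cite{NV} later recast the argument of \cite{KK} in terms of dg algebras.

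On the super side, the work of Brundan and Kleshchev on Hecke-Clifford superalgebras \cite{BK} led Kang, Kashiwara and Tsuchioka \cite{KKT} to the \emph{quiver Hecke superalgebras} $R(\beta)$. These were studied in rank one in \cite{EKL}, and for a class of Cartan data in \cite{HW}. The general categorification theorem for $R(\beta)$ and its cyclotomic quotients $R^\La(\beta)$ is due to Kang, Kashiwara and Oh \cite{KKO} (see also \cite{KKO2}). Their proof, like that of \cite{KK}, depends on two long computations. The first uses intertwiners to show that a certain map of bimodules is injective. The second finds the leading coefficients of a connecting homomorphism. The integral forms are then identified by means of crystal operators and strong perfect bases.

In this paper we show that \emph{a count of ranks makes both computations unnecessary}.

Let $\A=\Z[q,q^{-1}]$. We write $[\Proj(\,\cdot\,)]$ and $[\Rep(\,\cdot\,)]$ for the Grothendieck groups of finitely generated projective and of finite-dimensional graded modules. We shall prove, under the hypotheses of \cite[Theorem 10.2, Corollary 10.3]{KKO}, that the restriction and induction functors $E_i^\La$, $F_i^\La$ are exact and give isomorphisms of $U_\A(\g)$-modules
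\begin{equation}\label{eq:goal1}
V_\A(\La)\simeq[\Proj(R^\La)],\qquad V_\A(\La)^\vee\simeq[\Rep(R^\La)]
\end{equation}
(Theorem~\ref{thm:main}). We then deduce the isomorphisms of modules over the quantum boson algebras
\begin{equation}\label{eq:goal2}
U^-_\A(\g)\simeq[\Proj(R)],\qquad U^-_\A(\g)^\vee\simeq[\Rep(R)]
\end{equation}
(Corollary~\ref{cor:main}).

The idea is as follows. Let $S$ be a simple $R^\La(\beta)$-module and $n=|\beta|$. Its induction to $R(\beta+\al_i)$ is a sum of $n+1$ copies of $S[x_{n+1}]$. The submodule that must be divided out to obtain $F_i^\La S$ is spanned by $n+1$ copies of $S[x_{n+1}]$ as well. Hence $F_i^\La S$ is the cokernel of a square matrix over a polynomial ring. Since $F_i^\La S$ is finite-dimensional, the matrix is injective. This proves that $F_i^\La$ is exact, and it also gives the character of $F_i^\La S$. The resulting formula is the one by which $e_i$ acts on monomials in the $f_j$.

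Our argument differs from that of \cite{KKO} in three ways.
\begin{enumerate}[{\rm(i)}]
\item We use no intertwiners and no second induction functor. The presentation of $F_i^\La$ is only required to be linear on one side, so no signs have to be determined.
\item The commutation relations are read off from characters, and integrability follows from them by positivity.
\item One triangularity argument identifies the integral forms. Crystals, self-dual modules and perfect bases do not appear.
\end{enumerate}

Several ingredients are borrowed. The generators of the submodule above, and the finiteness of $R^\La(\beta)$, are found in \cite{KK} and \cite[Lemmas 7.3, 8.2]{KKO}; we include short proofs. The appeal to \cite{KMPY} for the Serre relations and the passage from \eqref{eq:goal1} to \eqref{eq:goal2} also follow these papers. The triangularity argument is that of \cite[\S3.2]{KL1}, which goes back to Grojnowski, Kleshchev and Vazirani (see \cite[Chapter 5]{Kl05}). Hu and Shi \cite{HS} derived graded dimension formulas from the categorification theorem, and we go in the opposite direction. In a related spirit, McNamara \cite{McN} used a growth estimate to prove the injectivity of certain maps of modules over quiver Hecke algebras. To our knowledge, the rank argument for $F_i^\La$ is new.

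No result of \cite{KK,KKO,KKO2} is assumed. Apart from generalities on graded algebras and quantum groups, we quote only the basis theorem for $R(\beta)$ and the description of the even and odd nilHecke rings as matrix rings.

The plan of the paper is the following. Section~\ref{sec:qg} fixes the notation for quantum groups. Section~\ref{sec:R} shows that $[\Proj(R)]$ is spanned by monomials, and Section~\ref{sec:cyc} that $R^\La(\beta)$ is finite over the base ring. Section~\ref{sec:EF} contains the rank argument. The commutation relations are obtained in Section~\ref{sec:comm} and the main theorem in Section~\ref{sec:main}. The appendix, on which nothing else depends, lifts the commutation relations to the isomorphisms of superfunctors of \cite[Theorems 9.1, 9.6]{KKO}, for the base rings of the main theorem.

\section{Quantum Kac-Moody algebras}\label{sec:qg}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i\in\Z_{>0}$ satisfy $d_ia_{ij}=d_ja_{ji}$. Fix a weight lattice $\mathtt P$, linearly independent simple roots $\al_i$, and simple coroots $h_i$ with $\lan h_i,\al_j\ran=a_{ij}$. Let $\mathtt P^+$ be the set of dominant weights and $\mathtt Q^+=\sum_i\Z_{\ge0}\al_i$. The height of $\beta\in\mathtt Q^+$ is denoted by $|\beta|$. Put
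$$(\al_i|\lambda)=d_i\lan h_i,\lambda\ran,\quad q_i=q^{d_i},\quad
[m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}},\quad [k]_i!=[1]_i\cdots[k]_i .$$

We assume that $I$ is finite and that $\mathtt P$ contains fundamental weights. This loses nothing. Our isomorphisms are given by explicit formulas on monomials, and each assertion about them involves finitely many indices at a time. Enlarging $\mathtt P$ changes neither the superalgebras below nor the spaces $U_q^-(\g)$ and $V(\La)$ with their operators.

Let $U_q(\g)$ be the quantum Kac-Moody algebra over $\Q(q)$, with generators $e_i$, $f_i$, $q^h$, and let $U_\A(\g)$ be its divided power $\A$-form. The subalgebra $U_\A^-(\g)$ is generated by the $f_i^{(k)}=f_i^k/[k]_i!$. For $\La\in\mathtt P^+$, the irreducible module of highest weight $\La$ is
\begin{equation}\label{eq:V}
V(\La)=U_q^-(\g)v_\La\simeq U_q^-(\g)\Big/\sum_iU_q^-(\g)f_i^{\lan h_i,\La\ran+1}.
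\end{equation}
It carries a non-degenerate symmetric form with $(v_\La,v_\La)=1$ and $(e_iu,v)=(u,f_iv)$. The lattice $V_\A(\La)=U_\A^-(\g)v_\La$ and its dual lattice $V_\A(\La)^\vee$ are $U_\A(\g)$-submodules.

\begin{theorem}[{\cite[Proposition B.1]{KMPY}, \cite[Corollary 6.2.3]{Lus}}]\label{thm:int}
Let $V=\bigoplus_{\lambda\in\mathtt P}V_\lambda$ be a $\Q(q)$-vector space with locally nilpotent operators $e_i$, $f_i$ of weights $\al_i$, $-\al_i$, such that
$$e_if_j-f_je_i=\delta_{i,j}[\lan h_i,\lambda\ran]_i\quad\text{on }V_\lambda.$$
Then the Serre relations hold, so that $V$ is a $U_q(\g)$-module. If $V$ is generated by a non-zero vector of weight $\La\in\mathtt P^+$ killed by all $e_i$, then $V\simeq V(\La)$.
\end{theorem}

Following \cite[\S3]{Kas}, let $e_i'$ be the operator on $U_q^-(\g)$ with $e_i'1=0$ and
\begin{equation}\label{eq:boson}
e_i'f_j=q^{-(\al_i|\al_j)}f_je_i'+\delta_{i,j}.
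\end{equation}
The space $U_q^-(\g)$ has a non-degenerate symmetric form with $(1,1)=1$ and $(e_i'u,v)=(u,f_iv)$. The lattice $U_\A^-(\g)$ is a module over the $\A$-form $B_\A^{\rm low}(\g)$ of the quantum boson algebra generated by the $e_i'$ and $f_i^{(k)}$. Its dual lattice $U_\A^-(\g)^\vee$ is a module over the $\A$-form $B_\A^{\rm up}(\g)$ generated by the $e_i'^{\,k}/[k]_i!$ and $f_i$.

\section{The quiver Hecke superalgebras}\label{sec:R}

Throughout, $\kk=\bigoplus_{m\ge0}\kk_m$ is a commutative graded ring, $\kk_0$ is a field of characteristic different from $2$, and each $\kk_m$ is finite-dimensional. Dimensions are taken over $\kk_0$, and $\dim_qM=\sum_mq^m\dim M_m$.

\subsection{Definition and bases}
Fix $\pa\colon I\to\{0,1\}$ such that $a_{ij}$ is even whenever $\pa(i)=1$. Put $\cQ_{i,i}=0$. For $i\ne j$, choose $\cQ_{i,j}(w,z)=\sum_{r,s}t_{i,j;r,s}w^rz^s$ with
$$t_{i,j;r,s}=t_{j,i;s,r}\in\kk_{-2(\al_i|\al_j)-r(\al_i|\al_i)-s(\al_j|\al_j)},\qquad t_{i,j;-a_{ij},0}\ne0,$$
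and with $t_{i,j;r,s}=0$ if $\pa(i)=1$ and $r$ is odd.

\begin{definition}[\cite{KKT}]
The $\Z\times\Z_2$-graded $\kk$-algebra $R(n)$ has generators $e(\nu)$ $(\nu\in I^n)$, $x_1,\dots,x_n$, $\tau_1,\dots,\tau_{n-1}$. The degrees of $e(\nu)$, $x_ke(\nu)$ and $\tau_ae(\nu)$ are
$$(0,0),\qquad\bigl((\al_{\nu_k}|\al_{\nu_k}),\pa(\nu_k)\bigr),\qquad\bigl(-(\al_{\nu_a}|\al_{\nu_{a+1}}),\pa(\nu_a)\pa(\nu_{a+1})\bigr).$$
The relations are the following, where $i=\nu_a$ and $j=\nu_{a+1}$.
\begin{enumerate}[{\rm(R1)}]
\item The $e(\nu)$ are orthogonal idempotents with sum $1$ that commute with the $x_k$, and $\tau_ae(\nu)=e(s_a\nu)\tau_a$.
\item Let $(y,y')$ be $(x_k,x_l)$ with $k\ne l$, or $(\tau_a,x_k)$ with $k\ne a,a+1$, or $(\tau_a,\tau_b)$ with $|a-b|>1$. Then $yy'e(\nu)=\pm y'ye(\nu)$, the sign being $-$ exactly when $ye(\nu)$ and $y'e(\nu)$ are both odd.
\item With $\epsilon=(-1)^{\pa(i)\pa(j)}$,
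$$(\tau_ax_{a+1}-\epsilon x_a\tau_a)e(\nu)=(x_{a+1}\tau_a-\epsilon\tau_ax_a)e(\nu)=\delta_{i,j}e(\nu).$$
\item $\tau_a^2e(\nu)=\cQ_{i,j}(x_a,x_{a+1})e(\nu)$.
\item $(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)$ is zero if $\nu_{a+2}\ne i$. Otherwise it is
$$\bigl((-1)^{\pa(j)}(x_{a+2}-x_a)\bigr)^{\pa(i)}\,
\frac{\cQ_{i,j}(x_{a+2},x_{a+1})-\cQ_{i,j}(x_a,x_{a+1})}{x_{a+2}^{1+\pa(i)}-x_a^{1+\pa(i)}}\,e(\nu).$$
\end{enumerate}
\end{definition}

For $|\beta|=n$, let $I^\beta=\{\nu\in I^n\mid\sum_k\al_{\nu_k}=\beta\}$ and $R(\beta)=\sum_{\nu\in I^\beta}R(n)e(\nu)$. We write $e(\beta,i^k)=\sum_{\nu\in I^\beta}e(\nu,i,\dots,i)$, with $k$ entries $i$. The relations are preserved by an anti-involution $\psi$ fixing the generators.

\begin{theorem}[{\cite[Corollary 3.15]{KKT}}]\label{thm:basis}
For each $w\in S_n$, choose any reduced expression and let $\tau_w$ be the corresponding product of the $\tau_a$. Then the elements $x_1^{k_1}\cdots x_n^{k_n}\tau_we(\nu)$ form a $\kk$-basis of $R(n)$.
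\end{theorem}

By applying $\psi$, we may also put the $x_k$ on the right. Let $R(m,n)\subset R(m+n)$ be the super tensor product $R(m)\otimes R(n)$, generated by all the generators except $\tau_m$. Coset decompositions of $S_{n+1}$ give the decompositions into free right modules
\begin{equation}\label{eq:cosets}
R(n+1)=\bigoplus_{c=1}^{n+1}\tau_c\cdots\tau_n\,R(n,1)=\bigoplus_{c=1}^{n+1}\tau_{c-1}\cdots\tau_1\,R(1,n).
\end{equation}

\subsection{Graded modules}
Let $H$ be $R(\beta)$ or a quotient of it by a $\Z\times\Z_2$-graded ideal. The objects of $\Mod(H)$ are the $\Z$-graded left modules; no $\Z_2$-grading is required of them. The subcategories $\Proj(H)$ and $\Rep(H)$ consist of the finitely generated projective modules and of the finite-dimensional modules. The functor $q$ raises degrees by one. The functor $\Pi$ is the twist by the parity involution $\phi$ of $H$, so that $y\cdot\pi m=\pi(\phi(y)m)$ in $\Pi M$. Tensoring with a superbimodule commutes with $\Pi$, and in this way the induction and restriction functors below are superfunctors.

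The grading of $H$ is bounded below, with finite-dimensional components. We use the standard properties of such algebras (see \cite[\S2]{Kl15}).
\begin{enumerate}[{\rm(G1)}]
\item There are finitely many simple modules up to shift. They are finite-dimensional, and hence killed by $\kk_{>0}$. Finitely generated modules have projective covers. The simple modules up to shift, and their projective covers, give $\A$-bases of $[\Rep(H)]$ and $[\Proj(H)]$.
\item (Nakayama's lemma.) A subquotient $N$ of a finitely generated right module is zero if $N\otimes_HS=0$ for all simple $S$. Applying this to the kernel of a projective cover, we see that a finitely generated right module $N$ is projective if $\Tor_1^H(N,S)=0$ for all simple $S$.
\end{enumerate}
For $M\in\Rep(R(\beta))$, put $\chi_\nu(M)=\dim_qe(\nu)M$, and let $\eps_i(M)$ be the largest $k$ with $e(\beta-k\al_i,i^k)M\ne0$.

\subsection{Divided powers and monomials}
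The algebra $R(k\al_i)$ is obtained from the nilHecke ring, or from the odd nilHecke ring if $\pa(i)=1$, by extending scalars to $\kk$. Each of these rings is the endomorphism ring of a free module over the ring of (odd) symmetric polynomials, with a basis indexed by $w\in S_k$ in degrees $\ell(w)(\al_i|\al_i)$. See \cite[\S2.2]{KL1} and \cite[Proposition 2.13, Corollary 2.14]{EKL}. Let $b$ be the diagonal matrix unit belonging to $w=1$. It is an even idempotent of degree $0$, the algebra $C=bR(k\al_i)b$ equals $\kk_0b\oplus C_{>0}$, and
$$\dim_qN=\sum_{w\in S_k}q_i^{2\ell(w)}\dim_qbN=q_i^{k(k-1)/2}[k]_i!\,\dim_qbN$$
for $N\in\Rep(R(k\al_i))$. We let $b$ act in the last $k$ places, and define an exact functor
$$E_i^{(k)}\colon\Rep(R(\beta))\to\Rep(R(\beta-k\al_i)),\qquad M\mapsto q_i^{k(k-1)/2}\,b\,e(\beta-k\al_i,i^k)M .$$
It satisfies
\begin{equation}\label{eq:div}
\chi_\nu(E_i^{(k)}M)=\chi_{(\nu,i^k)}(M)/[k]_i!\,.
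\end{equation}

\begin{lemma}\label{lem:top}
For $k\ge1$, the functor $E_i^{(k)}$ sends simple modules $S$ with $\eps_i(S)=k$ to simple modules, and non-isomorphic ones to non-isomorphic ones. Every simple $R(\beta)$-module $S$ has $\End(S)=\kk_0$.
\end{lemma}

\begin{proof}
Put $n=|\beta|$ and $e=e(\beta-k\al_i,i^k)$. Let $\bar R$ be the quotient of $R(\beta)$ by the $e(\nu)$ such that $\nu$ ends in $i^{k+1}$. By Theorem~\ref{thm:basis},
$$eR(n)e=\sum_dR(n-k,k)\,e\tau_de\,R(n-k,k),$$
where $d$ runs over the minimal double coset representatives for $S_{n-k}\times S_k$. If $d\ne1$, then $d(n-k)>n-k$. In that case $e\tau_de(\nu)\ne0$ forces $\nu_{n-k}=i$, so $e\tau_de$ vanishes in $\bar R$. Hence, with $f=be$, the algebra $f\bar Rf$ is a quotient of $R(\beta-k\al_i)\otimes C$.

The simple modules with $\eps_i(S)=k$ are the simple $\bar R$-modules with $fS\ne0$. As for any idempotent, $fS$ is then a simple $f\bar Rf$-module, and it determines $S$. The subspace $C_{>0}fS$ is a submodule that misses the lowest degree, so it is zero. Thus $f\bar Rf$ acts on $fS$ through $R(\beta-k\al_i)$, which proves the first assertion.

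If $\beta\ne0$, then $k=\eps_i(S)>0$ for some $i$, and the division algebra $\End(S)$ embeds in $\End(E_i^{(k)}S)$. The second assertion follows by induction on $|\beta|$.
\end{proof}

Suppose that $\psi$ descends to $H$, and write $P^\psi$ for a left module $P$ made into a right module by $\psi$. The dual of $P^\psi\otimes_HM$ is the graded space of homomorphisms from $P$ to the $\psi$-dual of $M$. So, by (G1) and the lemma, the $\A$-bilinear pairing
\begin{equation}\label{eq:pair}
\lan[P],[M]\ran=\dim_q(P^\psi\otimes_HM)
\end{equation}
identifies $[\Proj(H)]$ with $\Hom_\A([\Rep(H)],\A)$. Under this identification, $[He(\nu)]=\chi_\nu$.

Let $\cF$ be the free $\Q(q)$-algebra on the $f_i$, and let $\cF_\A$ be the $\A$-subalgebra generated by the $f_i^{(k)}$. Put $f_\nu=f_{\nu_n}\cdots f_{\nu_1}$ and $[\Proj(R)]=\bigoplus_\beta[\Proj(R(\beta))]$, and similarly for $\Rep$. Define a linear map
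$$\Theta\colon\cF\to\Q(q)\otimes_\A[\Proj(R)],\qquad\Theta(f_\nu)=\chi_\nu .$$

\begin{proposition}\label{prop:span}
We have $\Theta(\cF_\A)=[\Proj(R)]$.
\end{proposition}

\begin{proof}
We argue by induction on $|\beta|$, the case $\beta=0$ being clear. By \eqref{eq:div}, we have $\Theta(f_i^{(k)}u)=\Theta(u)\circ[E_i^{(k)}]$. So the component $X$ of $\Theta(\cF_\A)$ at $\beta$ is spanned by the $\xi\circ[E_i^{(k)}]$, where $i\in I$, $k\ge1$, and $\xi$ is any $\A$-valued functional on $[\Rep(R(\beta-k\al_i))]$. In particular, $X\subset[\Proj(R(\beta))]$.

Choose representatives $S$ of the simple $R(\beta)$-modules up to shift, and let $\{\delta_S\}$ be the dual basis. Fix $i$. We show by descending induction on $k\ge1$ that $\delta_S\in X$ whenever $\eps_i(S)=k$. Let $\xi$ take the value $1$ on $E_i^{(k)}S$ and vanish on all simple modules that are not shifts of it. By Lemma~\ref{lem:top}, the functional $\xi\circ[E_i^{(k)}]-\delta_S$ vanishes on every $S'$ with $\eps_i(S')\le k$. It is therefore an $\A$-linear combination of $\delta_{S'}$ with $\eps_i(S')>k$, and so $\delta_S\in X$. Since every $S$ has $\eps_i(S)>0$ for some $i$, the proof is complete.
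\end{proof}

\begin{corollary}\label{cor:Pi}
Every simple $R(\beta)$-module $S$ satisfies $\Pi S\simeq S$. Hence $\Pi$ acts trivially on $[\Rep(H)]$ and $[\Proj(H)]$.
\end{corollary}

\begin{proof}
By the proposition, the $\chi_\nu$ separate the elements of $[\Rep(R(\beta))]$. They take the same values on $S$ and $\Pi S$.
\end{proof}

\section{Cyclotomic quiver Hecke superalgebras}\label{sec:cyc}

Let $\La\in\mathtt P^+$. For each $i$, choose a monic polynomial
$$a_i^\La(u)=\sum_{k=0}^{\lan h_i,\La\ran}c_{i;k}\,u^{\lan h_i,\La\ran-k},\qquad c_{i;k}\in\kk_{k(\al_i|\al_i)},$$
with $c_{i;k}=0$ if $\pa(i)=1$ and $k$ is odd. Put $a^\La=\sum_\nu a^\La_{\nu_1}(x_1)e(\nu)$. The \emph{cyclotomic quotients} are $R^\La(0)=\kk$ and
$$R^\La(\beta)=R(\beta)/R(\beta)a^\La R(\beta)\qquad(\beta\ne0).$$

\begin{lemma}\label{lem:fin}
The $\kk$-module $R^\La(\beta)$ is finitely generated.
\end{lemma}

\begin{proof}
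By Nakayama's lemma, we may divide by $\kk_{>0}$ and assume $\kk=\kk_0$. By Theorem~\ref{thm:basis}, it is then enough to show that every $x_a$ is nilpotent. This holds for $x_1$. Suppose that $x_a^N=0$ with $N$ even and positive. Fix $\nu$, and put $x=x_ae(\nu)$ and $y=x_{a+1}e(\nu)$. Since $xy=\pm yx$, the element $x$ generates a nilpotent ideal $\mathfrak n$ of the algebra generated by $e(\nu)$, $x$ and $y$. It suffices to find a power of $y$ in $\mathfrak n$.

If $\nu_a\ne\nu_{a+1}$, then
$$0=\tau_ax_a^N\tau_ae(\nu)=y^N\cQ_{\nu_a,\nu_{a+1}}(x,y),$$
and modulo $\mathfrak n$ the right-hand side is a non-zero multiple of a power of $y$.

If $\nu_a=\nu_{a+1}$, then (R3) and $x^N=0$ give $y^N\tau_a=D$, where $D=\sum_{r=0}^{N-1}\pm y^{N-1-r}x^r$. Since $N$ is even, $D$ commutes with $y^N$. Hence
$$D^2=Dy^N\tau_a=y^ND\tau_a=y^{2N}\tau_a^2=0,$$
while $D^2\equiv y^{2N-2}$ modulo $\mathfrak n$.
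\end{proof}

\section{The superfunctors $E_i^\La$ and $F_i^\La$}\label{sec:EF}

Fix $i\in I$ and $\beta\in\mathtt Q^+$, and put $n=|\beta|$. Let $B=R^\La(\beta)$ and $F^\La=R^\La(\beta+\al_i)e(\beta,i)$. For $N\in\Mod(R^\La(\beta+\al_i))$ and $M\in\Mod(B)$, we define
$$E_i^\La N=e(\beta,i)N,\qquad F_i^\La M=F^\La\otimes_BM .$$
The bimodule $F^\La$ is a quotient of
$$K=R(\beta+\al_i)e(\beta,i)\otimes_{R(\beta)}B,\qquad\text{namely}\quad F^\La=K/R(n+1)a^\La K .$$
Put $t=x_{n+1}e(\beta,i)$, with $t^0=e(\beta,i)$. For $1\le c\le n+1$, set
$$u_c=\tau_c\cdots\tau_n,\qquad r_c=\tau_{c-1}\cdots\tau_1\,a^\La\,\tau_1\cdots\tau_n .$$
By \eqref{eq:cosets}, the $u_ct^k$ $(1\le c\le n+1,\ k\ge0)$ form a basis of the right $B$-module $K$. So there is an endomorphism of this right module, not in general homogeneous, given by
$$\Phi\colon K\to K,\qquad\Phi(u_ct^k)=r_ct^k .$$

\begin{lemma}\label{lem:pres}
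The sequence $K\xrightarrow{\;\Phi\;}K\to F^\La\to0$ is exact.
\end{lemma}

\begin{proof}
Each $a^\La e(\nu)$ has a definite parity. So, on each $e(\nu)$, the element $a^\La$ commutes up to sign with every generator other than $\tau_1$. This has two consequences. First, $R(1,n)a^\La=a^\La R(1,n)$, and so \eqref{eq:cosets} gives
$$R(n+1)a^\La K=\sum_{c=1}^{n+1}\tau_{c-1}\cdots\tau_1\,a^\La K .$$
Second, for $c\ge2$ and $\nu\in I^\beta$, we have $a^\La u_ct^k\otimes e(\nu)=\pm u_ct^k\otimes a^\La e(\nu)=0$ in $K$. Thus $a^\La K=\sum_ka^\La u_1t^kB$. Together these give $R(n+1)a^\La K=\sum_{c,k}r_ct^kB$.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{prop:inj}
For every simple $B$-module $S$, the endomorphism $\Phi\otimes S$ of $K\otimes_BS$ is injective.
\end{proposition}

\begin{proof}
The element $t^2$ commutes with $R(\beta)$. Hence $z(y\otimes s)=yt^2\otimes s$ defines an operator $z$ on
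$$K\otimes_BS=R(\beta+\al_i)e(\beta,i)\otimes_{R(\beta)}S=\bigoplus_{c,k}u_ct^k\otimes S .$$
This space is a free $\kk_0[z]$-module of rank $2(n+1)\dim S$, and $\Phi\otimes S$ is $\kk_0[z]$-linear. By Lemma~\ref{lem:pres} its cokernel is $F^\La\otimes_BS$, which is finite-dimensional by Lemma~\ref{lem:fin}. So $\Phi\otimes S$ becomes surjective over the field $\kk_0(z)$. Its determinant is therefore non-zero, and it is injective.
\end{proof}

For $\mu\in I^{n+1}$, let $\mu\setminus c$ be the sequence $\mu$ with its $c$-th entry deleted, and put $\mu_{<c}=\al_{\mu_1}+\dots+\al_{\mu_{c-1}}$.

\begin{theorem}\label{thm:exact}
The right $B$-module $F^\La$ is finitely generated and projective. The functors $E_i^\La$ and $F_i^\La$ are exact, and they preserve both $\Proj$ and $\Rep$. For $M\in\Rep(B)$ and $\mu\in I^{\beta+\al_i}$, we have
\begin{equation}\label{eq:char}
\chi_\mu(F_i^\La M)=q_i^{\lan h_i,\La-\beta\ran-1}\sum_{c:\,\mu_c=i}[\lan h_i,\La-\mu_{<c}\ran]_i\;\chi_{\mu\setminus c}(M).
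\end{equation}
\end{theorem}

\begin{proof}
Finite generation follows from Lemma~\ref{lem:fin}. Let $S$ be simple. Since $K$ is free, $\Tor_1^B(F^\La,S)$ is the kernel of the second map in
$$K\otimes_BS\twoheadrightarrow(\Img\Phi)\otimes_BS\to K\otimes_BS .$$
The composite is injective by Proposition~\ref{prop:inj}, so this kernel is zero. By (G2), $F^\La$ is projective. Applying $\psi$, we find that $e(\beta,i)R^\La(\beta+\al_i)$ is a finitely generated projective left $B$-module. The assertions on the functors follow.

By exactness, it is enough to prove \eqref{eq:char} for a simple module $M$. By Proposition~\ref{prop:inj}, $e(\mu)F_i^\La M$ is then the quotient of
$$\bigoplus_{c:\,\mu_c=i}\ \bigoplus_{k\ge0}u_ct^k\otimes e(\mu\setminus c)M
\qquad\text{by}\qquad
\bigoplus_{c:\,\mu_c=i}\ \bigoplus_{k\ge0}r_ct^k\otimes e(\mu\setminus c)M,$$
and each summand is a shifted copy of $e(\mu\setminus c)M$. On $e(\mu\setminus c,i)$, we have
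\begin{equation}\label{eq:deg}
\deg u_c=-(\al_i|\beta-\mu_{<c}),\qquad\deg r_c=\deg u_c+2(\al_i|\La-\mu_{<c}).
\end{equation}
Hence $\chi_{\mu\setminus c}(M)$ enters with the coefficient
$$q_i^{-\lan h_i,\beta-\mu_{<c}\ran}\,\frac{1-q_i^{2\lan h_i,\La-\mu_{<c}\ran}}{1-q_i^2}
=q_i^{\lan h_i,\La-\beta\ran-1}[\lan h_i,\La-\mu_{<c}\ran]_i .\qedhere$$
\end{proof}

\section{Commutation relations between $E_i^\La$ and $F_i^\La$}\label{sec:comm}

Let $[\Proj(R^\La)]$ and $[\Rep(R^\La)]$ be the direct sums over $\beta$ of the Grothendieck groups, the summand at $\beta$ having weight $\La-\beta$. Put $\lambda_i=\lan h_i,\La-\beta\ran$. As in \cite{KKO}, we normalize the operators between the summands at $\beta$ and $\beta+\al_i$ by
\begin{alignat*}{3}
\sE_i&=q_i^{1-\lambda_i}[E_i^\La],\qquad&\sF_i&=[F_i^\La]&&\text{on }[\Proj(R^\La)],\\
\sE_i&=[E_i^\La],&\sF_i&=q_i^{1-\lambda_i}[F_i^\La]\qquad&&\text{on }[\Rep(R^\La)].
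\end{alignat*}
Associativity of the tensor product shows that, for the pairing \eqref{eq:pair},
\begin{equation}\label{eq:adj}
\lan\sF_iu,v\ran=\lan u,\sE_iv\ran,\qquad\lan\sE_iu,v\ran=\lan u,\sF_iv\ran .
\end{equation}

Let $p_\nu=[R^\La(\beta)e(\nu)]$. It is the restriction of the functional $\chi_\nu$ to $[\Rep(R^\La(\beta))]$. The definition of $F_i^\La$, together with \eqref{eq:char} and \eqref{eq:adj}, gives
\begin{equation}\label{eq:action}
\sF_ip_\nu=p_{(\nu,i)},\qquad\sE_ip_\mu=\sum_{c:\,\mu_c=i}[\lan h_i,\La-\mu_{<c}\ran]_i\;p_{\mu\setminus c}.
\end{equation}
The simple $R^\La(\beta)$-modules are among the simple $R(\beta)$-modules, so restriction of functionals is surjective. Hence Proposition~\ref{prop:span} yields
\begin{equation}\label{eq:cyclic}
[\Proj(R^\La)]=\cF_\A\cdot[\kk],
\end{equation}
where $f_i$ acts by $\sF_i$ on $\Q(q)\otimes_\A[\Proj(R^\La)]$.

\begin{proposition}\label{prop:comm}
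On $[\Proj(R^\La(\beta))]$ and on $[\Rep(R^\La(\beta))]$, we have
$$\sE_i\sF_j-\sF_j\sE_i=\delta_{i,j}[\lambda_i]_i .$$
The operators $\sE_i$ and $\sF_i$ are locally nilpotent on $[\Proj(R^\La)]$.
\end{proposition}

\begin{proof}
Take $\mu=(\nu,j)$ in \eqref{eq:action}. The terms with $c\le|\beta|$ add up to $\sF_j\sE_ip_\nu$, and the remaining term is $\delta_{i,j}[\lambda_i]_i\,p_\nu$. By \eqref{eq:cyclic}, this proves the relation on $\Proj$. It follows on $\Rep$ by \eqref{eq:adj}.

Local nilpotency of $\sE_i$ is clear. For $P\in\Proj(R^\La(\beta))$, the relation gives
$$\sE_i\sF_i^k[P]=\sF_i^k\sE_i[P]+[k]_i[\lambda_i-k+1]_i\,\sF_i^{k-1}[P].$$
Let $k$ be large. By induction on $|\beta|$, the first term on the right vanishes. The non-zero coefficients of $[k]_i[\lambda_i-k+1]_i$ are negative, whereas $\sE_i\sF_i^k[P]$ and $\sF_i^{k-1}[P]$ are classes of projective modules. Hence $\sF_i^{k-1}[P]=0$.
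\end{proof}

\section{Supercategorification}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\La\in\mathtt P^+$. The operators $\sE_i$, $\sF_i$ and the weight grading define $U_\A(\g)$-module structures on $[\Proj(R^\La)]$ and $[\Rep(R^\La)]$. There are isomorphisms of $U_\A(\g)$-modules
$$V_\A(\La)\simeq[\Proj(R^\La)],\qquad V_\A(\La)^\vee\simeq[\Rep(R^\La)],$$
the first of which sends $f_\nu v_\La$ to $p_\nu$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:comm} and \eqref{eq:cyclic}, Theorem~\ref{thm:int} applies to $\Q(q)\otimes_\A[\Proj(R^\La)]$. It identifies this space with $V(\La)$, and $[\kk]$ with $v_\La$. By \eqref{eq:cyclic}, the lattice $[\Proj(R^\La)]$ corresponds to $U_\A^-(\g)v_\La=V_\A(\La)$.

For $v\in[\Rep(R^\La)]$, define $\iota(v)\in V(\La)$ by $(u,\iota(v))=\lan u,v\ran$ for all $u\in V_\A(\La)$. Since the pairing \eqref{eq:pair} is perfect, $\iota$ is a bijection onto $V_\A(\La)^\vee$. By \eqref{eq:adj}, it carries $\sE_i$ and $\sF_i$ to $e_i$ and $f_i$.
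\end{proof}

We turn to the algebras $R(\beta)$. By \eqref{eq:cosets}, the superbimodule
$$L=R(\beta+\al_i)e(\beta,i)/R(\beta+\al_i)t$$
is a free right $R(\beta)$-module with basis $u_1,\dots,u_{n+1}$. As in \cite{KKO}, we let $f_i$ and $e_i'$ act on $[\Proj(R)]$ by tensoring with $R(\beta+\al_i)e(\beta,i)$ and with $L^\psi$. On $[\Rep(R)]$, we let $e_i'$ act by $N\mapsto e(\beta,i)N$, and $f_i$ by tensoring with $L$. As in \eqref{eq:adj}, the pairing exchanges $e_i'$ and $f_i$.

\begin{corollary}\label{cor:main}
We have $U_\A^-(\g)\simeq[\Proj(R)]$ as $B_\A^{\rm low}(\g)$-modules, and $U_\A^-(\g)^\vee\simeq[\Rep(R)]$ as $B_\A^{\rm up}(\g)$-modules.
\end{corollary}

\begin{proof}
Fix $\beta$, and take $\La$ with all $\lan h_i,\La\ran$ large. By (G1), $a^\La$ kills every simple $R(\beta)$-module, so $[\Rep(R(\beta))]=[\Rep(R^\La(\beta))]$. By \eqref{eq:V}, the map $u\mapsto uv_\La$ is injective on $U_q^-(\g)_{-\beta}$. Hence Theorem~\ref{thm:main} shows that $f_\nu\mapsto\chi_\nu$ defines an isomorphism $U_\A^-(\g)\simeq[\Proj(R)]$.

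This isomorphism clearly commutes with $f_i$. By \eqref{eq:deg},
$$\chi_\mu(L\otimes_{R(\beta)}M)=\sum_{c:\,\mu_c=i}q^{-(\al_i|\beta-\mu_{<c})}\chi_{\mu\setminus c}(M),$$
and \eqref{eq:boson} gives $e_i'f_\mu=\sum_{c:\,\mu_c=i}q^{-(\al_i|\beta-\mu_{<c})}f_{\mu\setminus c}$. So it commutes with $e_i'$ as well. The second isomorphism follows by duality, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{The commutation relations for the superfunctors}

We write $\Pi_i=\Pi^{\pa(i)}$, $\pi_i=\pi^{\pa(i)}$ and $\phi_i=\phi^{\pa(i)}$, and we keep the notation $\lambda_i=\lan h_i,\La-\beta\ran$.

\begin{theorem}
There are isomorphisms of superfunctors on $\Mod(R^\La(\beta))$:
\begin{alignat*}{2}
q^{-(\al_i|\al_j)}\Pi^{\pa(i)\pa(j)}F_j^\La E_i^\La&\simeq E_i^\La F_j^\La&&\text{if }i\ne j,\\
q_i^{-2}\Pi_iF_i^\La E_i^\La\oplus\bigoplus_{k=0}^{\lambda_i-1}q_i^{2k}\Pi_i^k&\simeq E_i^\La F_i^\La&&\text{if }\lambda_i\ge0,\\
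q_i^{-2}\Pi_iF_i^\La E_i^\La&\simeq E_i^\La F_i^\La\oplus\bigoplus_{k=0}^{-\lambda_i-1}q_i^{-2k-2}\Pi_i^{k+1}\qquad&&\text{if }\lambda_i<0.
\end{alignat*}
\end{theorem}

\begin{proof}
\emph{The morphisms.} Put $\beta'=\beta-\al_i+\al_j$. By (R2), the rule $y\otimes\pi^{\pa(i)\pa(j)}y'\mapsto y\tau_ny'$ defines a homomorphism of superbimodules
\begin{multline*}
q^{-(\al_i|\al_j)}R(\beta')e(\beta-\al_i,j)\otimes_{R(\beta-\al_i)}\Pi^{\pa(i)\pa(j)}e(\beta-\al_i,i)R(\beta)\\
\longrightarrow e(\beta',i)R(\beta+\al_j)e(\beta,j).
\end{multline*}
For $c\le n$, we have $\tau_c\cdots\tau_{n-1}x_n^k\tau_n\equiv\pm u_cx_{n+1}^k$ modulo $R(n,1)$ on each $e(\nu)$. So \eqref{eq:cosets} shows that this homomorphism is injective. It is surjective if $i\ne j$, and its image has the complement $\bigoplus_kt^kR(\beta)$ if $i=j$.

Now apply $R^\La(\beta')\otimes_{R(\beta')}(\,\cdot\,)\otimes_{R(\beta)}M$, where $M\in\Mod(B)$. The target becomes a module $X$ that surjects onto $E_i^\La F_j^\La M$. We have $X=Z$ if $i\ne j$, and $X=Z\oplus W$ if $i=j$, where
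$$Z\simeq q^{-(\al_i|\al_j)}\Pi^{\pa(i)\pa(j)}F_j^\La E_i^\La M,\qquad W=\bigoplus_{k\ge0}W_k,\qquad W_k=t^k\otimes M\simeq q_i^{2k}\Pi_i^kM .$$
The morphisms in the theorem are built from the restrictions of this surjection to $Z$ and to the $W_k$ and, for $i=j$, from the maps
$$\kappa_k\colon Z\to q_i^{-2k-2}\Pi_i^{k+1}M,\qquad y\tau_n\otimes m\mapsto\pi_i^{k+1}\phi_i^{k+1}(yx_n^k)\,m .$$
All of these come from homomorphisms of superbimodules which, by Theorem~\ref{thm:exact}, are finitely generated and projective on the right. By (G2), we need only check bijectivity when $M$ is simple. If $i\ne j$, we have a surjection between spaces of the same dimension by Proposition~\ref{prop:comm}. So let $i=j$ and let $M$ be simple.

\emph{The kernel.} Let $Y$ be the kernel of $X\to E_i^\La F_i^\La M$. Proposition~\ref{prop:comm} gives
$$\dim_qY=\frac{q_i^{2\lambda_i}}{1-q_i^2}\dim_qM .$$
By Lemma~\ref{lem:pres}, $Y$ is spanned by the elements $e(\beta,i)r_ct^k\otimes m$. Those with $c\le n$ vanish in $X$, because $\tau_{c-1}\cdots\tau_1a^\La$ lies in the cyclotomic ideal of $R(n)$. Comparing graded dimensions by \eqref{eq:deg}, we see that $Y=\bigoplus_kr_{n+1}t^k\otimes M$, each summand being a copy of the vector space $M$.

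By Corollary~\ref{cor:Pi}, there is a linear automorphism $\theta$ of $M$ of degree $0$ with $\theta(ym)=\phi_i(y)\theta(m)$. Then $T(y\otimes m)=yt\otimes\theta m$ is a $B$-linear endomorphism of $X$ of degree $(\al_i|\al_i)$. It preserves $Y$ and $W$ and is injective on both. It is nilpotent on the finite-dimensional quotient $X/W$, so $T^s$ embeds $Y$ in $W$ for large $s$. The $W_k\simeq q_i^{2k}M$ are simple and pairwise non-isomorphic. Comparing graded dimensions again, we obtain
$$Y=\bigoplus_{k\ge\lambda_i}Y_k,\qquad Y_k\simeq q_i^{2k}M,\qquad TY_k=Y_{k+1},\qquad T^sY_k=W_{k+s}.$$

Let $\pr\colon X\to W$ be the projection along $Z$. Then $\pr(Y_k)\subset W_k$, where $W_k=0$ for $k<0$. By (R3),
\begin{equation}\label{eq:T}
T(y\tau_n\otimes m)=(-1)^{\pa(i)}yx_n\tau_n\otimes\theta m+1\otimes y\,\theta m,
\end{equation}
so $\pr T-T\pr$ takes values in $W_0$. It also maps $Y_k$ into $W_{k+1}$, and hence vanishes on $Y_k$ for $k\ge0$. On such $Y_k$ we get $T^s\pr=\pr T^s=T^s$. Therefore $\pr\colon Y_k\to W_k$ is bijective for all $k\ge\max(\lambda_i,0)$.

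\emph{Conclusion.} If $\lambda_i\ge0$, it follows that $X=Z\oplus\bigoplus_{k<\lambda_i}W_k\oplus Y$, which is the second isomorphism.

If $\lambda_i<0$, it follows that $Z\to E_i^\La F_i^\La M$ is surjective with kernel $\bigoplus_{\lambda_i\le l<0}Y_l$. Let $0\le k<-\lambda_i$. The map $\kappa_k$ kills the summands $Y_l$ with $l\ne-k-1$, since they are not isomorphic to its target. For $v\in Y_{-k-1}$, the elements $v,Tv,\dots,T^kv$ lie in $Z$. So \eqref{eq:T} gives $\pr T^{k+1}v=\pm1\otimes\theta^{k+1}\kappa_k(v)$, where we omit the symbol $\pi_i^{k+1}$. Since $\pr T^{k+1}$ maps $Y_{-k-1}$ bijectively onto $W_0$, the map $\kappa_k$ is bijective on $Y_{-k-1}$. This proves the third isomorphism.
\end{proof}

\end{document}
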